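\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{proof}{\par\noindent{\bf Proof}. }{\hfill$\Box$\par\medskip}

\title{Row and column completion of structured polynomial matrices of given degree}
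\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a structured polynomial matrix can be completed, keeping its structure and a bound on the degree, to a matrix with prescribed eigenstructure and sign data. The degree and the number of added rows and columns are arbitrary, and both matrices may be singular. For Hermitian, skew-symmetric, alternating and palindromic matrices the answer is a local--global principle, valid over every infinite field of characteristic different from $2$. For symmetric matrices it holds outside an explicit exceptional class, in which it can fail. This class is empty over the reals and over algebraically closed fields, where all the conditions are explicit inequalities. As an application, we obtain a solvability criterion for $X^*AX=B$, with arbitrary square $A$ and $B$, over every infinite field of characteristic different from $2$.
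\end{abstract}

{\bf AMS:} 15A22, 15A54, 15A63, 15A83, 11E12

\section{Introduction}

The polynomial matrices that model vibrating structures, gyroscopic systems or optimal control problems are usually symmetric, Hermitian, alternating or palindromic \cite{MMMM06}. Besides elementary divisors and minimal indices, such matrices carry signs, which govern their behavior under structured perturbations \cite{MNTX16}. Imposing linear constraints on the system amounts to passing to a principal submatrix. One would therefore like to know how the invariants of a structured matrix are related to those of its principal submatrices.

Without structure, questions of this kind have a long history. S\'a \cite{Sa79} and Thompson \cite{Th79} described the invariant factors of a polynomial matrix with a given submatrix when the degree is free. The problem for pencils, with all the Kronecker invariants prescribed, was posed in \cite{LMZZ98}. Solutions were given for regular pencils \cite{Ba89}, for completion by rows only \cite{Do13}, and for a minimal number of added rows and columns \cite{DoSt19}. Amparan, Baraga\~na, Marcaida and Roca \cite{ABMR1} solved the row completion problem for polynomial matrices of any given degree, and went on to partial data and to rational matrices in \cite{ABMR2,ABMR3}.

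A structured completion has to add rows and columns at the same time, and much less has been published about it. For definite Hermitian pencils the answer is Cauchy's interlacing theorem, with the converse of Fan and Pall \cite{FaPa57}. When nothing is prescribed but the invariants, there are results for alternating and palindromic matrices in \cite{BaMe14}. The theorem of Amer \cite{Am76} and Brumer \cite{Br78} treats the zero submatrix of a symmetric pencil, by passing to the field of rational functions. For palindromic pencils the question is the solvability of $X^TAX=B$. Borobia, Canogar and De Ter\'an \cite{BCD1,BCD2,BCD3} settled it over $\mathbb C$ when $B$ is symmetric or skew-symmetric and the canonical form of $A$ avoids certain blocks, and listed the case of general $A$ and $B$ as open.

We study the following problem, in which $\approx$ means equality of the eigenstructure and of the sign data (Definition \ref{defapprox}).

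\begin{problem}\label{problem}
Let $P(s)\in\FF[s]^{n\times n}$ and $Q(s)\in\FF[s]^{(n+k)\times(n+k)}$ be structured matrices of degree at most $d$. Decide whether there are polynomial matrices $B(s)$, $C(s)$ of degree at most $d$ such that
$\begin{bmatrix}P&B\\ \varepsilon B^*&C\end{bmatrix}$ is structured and $\approx Q$.
\end{problem}

The solution, Theorem \ref{main}, has three conditions: one on the forms that $P$ and $Q$ define over $\FF(s)$, an interlacing condition at each eigenvalue, and a majorization of the minimal indices, which is tested by a finite recursion. Over $\RR$ and over algebraically closed fields the first condition follows from the second. The only restriction concerns symmetric matrices over other fields, and Remark \ref{remfermat} shows that some restriction is unavoidable there.

We do not linearize. We solve the problem at each point of the projective line and glue the solutions into a vector bundle, which we then make trivial. The local criterion is a primitive version of O'Meara's theorem on representations of non-dyadic lattices \cite{OM58}. The last step adapts Kneser's neighbor method \cite{Kn57}. Our majorization is a variant of the generalized majorization of Dodig and Sto\v si\'c \cite{DoSt10}.

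Section \ref{secprel} collects notation, the local invariants and the facts on bundles that we need. Section \ref{seclocal} deals with completions at one place. Section \ref{secglobal} contains the solution of Problem \ref{problem} (Subsection \ref{submain}), its form over real and algebraically closed fields (Subsection \ref{subreal}), and the application to pencils (Subsection \ref{subpencils}). Section \ref{secconcl} gives the conclusions.

\section{Preliminaries}\label{secprel}

\subsection{Notation and previous results}

Throughout, $\FF$ is an infinite field of characteristic different from $2$ with an involution $a\mapsto\bar a$, possibly the identity. We fix an integer $d\ge1$ and signs $\kappa,\varepsilon\in\{1,-1\}$, and extend the involution to $\FF(s)$ by $\bar s=\kappa s$. We put $M^*=\bar M^T$, and call $M$ {\em structured} if $M^*=\varepsilon M$.

If the involution of $\FF(s)$ is the identity, we are in the {\em symmetric} case ($\varepsilon=1$) or the {\em skew-symmetric} case ($\varepsilon=-1$). The other cases comprise the Hermitian and skew-Hermitian matrices ($\kappa=1$) and the alternating ones ($\kappa=-1$). The substitution $P(s)\mapsto(1-s)^dP\big(\frac{1+s}{1-s}\big)$ is a bijection from the palindromic and anti-palindromic matrices to the alternating ones, and it respects submatrices. So these need no separate treatment.

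A structured matrix defines the form $\langle u,w\rangle=u^*Mw$, whose radical is $\rad M=\ker M$. We write $\cong$ for congruence, and $H=\left[\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right]$. A {\em $k$-completion} of $L$ is a structured matrix with $k$ more rows having $L$ as leading principal submatrix. If $M$ is a $k$-completion of $L$, then
\begin{equation}\label{dual}
\begin{bmatrix}L&B&0\\ \varepsilon B^*&C&I_k\\0&\varepsilon I_k&0\end{bmatrix}\cong L\oplus H^{\oplus k}
\ \text{ is a $k$-completion of }\ M=\begin{bmatrix}L&B\\ \varepsilon B^*&C\end{bmatrix}.
\end{equation}

Over a field, we use Witt's cancellation and extension theorems freely \cite{Sch85}. Every structured $M$ is congruent to $A\oplus H^{\oplus m}\oplus0$ with $A$ anisotropic. The class $[M]$ of $A$ is the {\em Witt class} of $M$, and $\an(M)$ denotes the size of $A$. The function $\an$ is subadditive. For $L$ and $M$ nonsingular, $L$ is congruent to a direct summand of $M$ if and only if $\an(M\oplus-L)\le\rank M-\rank L$.

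We also use two classical theorems. A quadratic form of dimension at least $3$ over $\FF(s)$ is isotropic if $\FF$ is algebraically closed (Tsen, see \cite{Sch85}). The same holds over $\RR(s)$ if the form is indefinite at all but finitely many real points (Witt \cite{Wi37}).

\subsection{Local invariants}

A {\em place} $p$ is a monic irreducible polynomial or $\infty$, with $\deg\infty=1$. Its uniformizer is $\pi=p$, or $\pi=1/s$ for $p=\infty$, and $\cO_p$ is the completed local ring. For $P$ of degree at most $d$, the {\em local matrix} over $\cO_p$ is $P_p=P$ if $p$ is finite, and $P_\infty=s^{-d}P$.

If a matrix $L$ over $\cO_p$ has Smith form $\diag(\pi^{e_1},\dots,\pi^{e_r})\oplus0$, we call the $e_i$ its {\em exponents} and put $\nu_j(L)=\#\{i:e_i\le j\}$. The exponents of $P_p$ are the partial multiplicities of $P$ at $p$, and $p$ is an {\em eigenvalue} if one of them is positive.

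The involution permutes the places. We call $p$ {\em fixed} if $\bar p=p$, and {\em split} otherwise. A split place is always handled together with $\bar p$. A structured matrix over $\cO_p\times\cO_{\bar p}$ is the same as an arbitrary square matrix over $\cO_p$, and congruence becomes equivalence. We write $K_p$ for the ring of fractions of $\cO_p$ if $p$ is fixed, and of $\cO_p\times\cO_{\bar p}$ if it is split. If the involution of $\FF(s)$ is not the identity, infinitely many places of degree one are split.

At a fixed place $\bar\pi=\pm\pi$. Since $P_\infty^*=\varepsilon\kappa^dP_\infty$, local statements are understood for both values of $\varepsilon$. Put $\pi_{2j}=(\pi\bar\pi)^j$ and $\pi_{2j+1}=\pi\pi_{2j}$.

\begin{lemma}\label{jordan}
Let $p$ be fixed and let $L$ be a structured matrix over $\cO_p$.
\begin{enumerate}
\item {\rm\cite{CQS}} $L\cong\pi_0\hat L_0\oplus\pi_1\hat L_1\oplus\dots\oplus0$, with each $\hat L_j$ invertible or empty. The congruence classes of the reductions $L_j$ of $\hat L_j$ modulo $\pi$, together with the size of $L$, form a complete system of invariants for congruence over $\cO_p$.
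\item {\rm(Springer's theorem \cite{Sch85,La06})} Over $K_p$ we have $\an(L)=\an(L_0\oplus L_2\oplus\cdots)+\an(L_1\oplus L_3\oplus\cdots)$.
\item If $L$ is nonsingular, $L'$ is structured and $L^{-1}L'\equiv I \pmod\pi$, then $L'\cong L$.
\end{enumerate}
\end{lemma}

For item 3, note that $L'=U^*LU$, where $U=(L^{-1}L')^{1/2}$ is given by the binomial series. We call $L_j$ the {\em component} of level $j$, and write $L^{\le j}=\bigoplus_{i\le j}\pi_i\hat L_i$. For a Hermitian polynomial matrix and a real place, the signatures of the components are, up to normalization, the sign characteristic and the inertia.

\begin{definition}\label{defapprox}
Two structured polynomial matrices of the same size satisfy $P\approx P'$ if they have the same minimal indices, they are congruent over $\FF(s)$, and their local matrices are congruent at every place.
\end{definition}

The row and column minimal indices of a structured matrix coincide, so we do not distinguish them. For pencils, $\approx$ is congruence by a constant matrix (Lemma \ref{lempencil}).

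To a pair $(L,M)$ of structured matrices at $p$ we attach, for $j\ge0$,
\begin{equation}\label{deltah}
\delta_j=\nu_j(M)-\nu_j(L),\qquad h_j=\text{size of }\omega_j,
\end{equation}
where $\omega_j$ is the anisotropic form in the Witt class
$$\sum_{i<j,\ i\equiv j-1\ (\mathrm{mod}\ 2)}\big([M_i]-[L_i]\big).$$
Thus $h_0=0$. At a split place we set $h_j=0$ for all $j$. These numbers do not change if we add zero summands to either matrix, or the same summand to both. At a fixed place, Lemma \ref{jordan} gives
\begin{equation}\label{springer}
h_j+h_{j+1}=\an(M^{\le j}\oplus-L^{\le j})\ \text{ over }K_p,
\end{equation}
and this number has the parity of $\delta_j$.

\subsection{Vector bundles and minimal indices}

A {\em bundle} $E$ on the projective line is a finite-dimensional $\FF(s)$-space with an $\cO_p$-lattice $E_p$ in each of its completions, almost all of them spanned by one fixed basis. Subspaces and quotients inherit lattices, and give {\em subbundles} and quotient bundles. A {\em subsheaf} is a bundle that maps injectively to $E$.

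Every bundle is a direct sum of line bundles $\cO(m)$ \cite{HaMa82}, and $h^0(\cO(m))=\dim H^0(\cO(m))=(m+1)_+$, where $t_+=\max\{t,0\}$. The degree is additive, and it cannot increase on passing to a subsheaf of the same rank. An extension of $\cO^k$ by $\cO^n$ splits.

A {\em partition} is a finite list $\bc$ of nonnegative integers. We write $\#\bc$ for its length, $|\bc|$ for its sum, $\bc[j]$ for the number of parts that are at most $j$, and $\cK(\bc)=\bigoplus_l\cO(-c_l)$. If $P$ has minimal indices $\bc$, a minimal basis \cite{Fo75} identifies the subbundle $\ker P$ of $\cO^n$ with $\cK(\bc)$.

Suppose that the space of $E$ carries a structured form of rank $r$. The {\em local matrices} of $E$ are the Gram matrices of its lattices, multiplied by $s^{-d}$ at $\infty$. Let $D(E)$ be the sum of all their exponents, which may be negative, each weighted by $\deg p$. The product formula, applied to the determinant of the form on $E/\rad E$, gives
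\begin{equation}\label{degree}
D(E)=rd-2(\deg E-\deg\rad E).
\end{equation}
For $\cO^n$ with the form $P$, this is the Index Sum Theorem \cite{DDM14}:
\begin{equation}\label{IST}
D(P)+2|\bc|=rd.
\end{equation}

\begin{remark}\label{remglue}
Suppose that the local matrices of $E$ are integral, that $E$ has a subbundle $\cO^n$ on which the form is $P$, and that $E/\cO^n\simeq\cO^k$. Then the basis of $\cO^n$ extends to a basis of $E\simeq\cO^{n+k}$. Its Gram matrix is a polynomial $k$-completion of $P$ of degree at most $d$, with the local matrices of $E$ and with kernel $\rad E$.
\end{remark}

For integers $a_1\le\dots\le a_m$ we put
$\Phi^{\ba}_i(j)=\sum_{l\le\min\{i,m\}}(j-a_l)_+$.

\begin{definition}\label{defmaj}
Let $\bc$, $\bg$ be partitions and $\Delta_j=\bc[j]-\bg[j]$. We write $\bc\preceq(\bg,\ba)$ if
$$\Delta_j\ge0\quad\text{and}\quad\Delta_0+\dots+\Delta_{j-1}\le\Phi^{\ba}_{\Delta_j}(j),\qquad j\ge0.$$
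\end{definition}

\begin{lemma}\label{lemmaj}
Let $x=\#\bc-\#\bg$ and $A_i=a_1+\dots+a_i$.
\begin{enumerate}
\item Suppose that $x\le m$, that $\cK(\bg)$ is a subbundle of $\cK(\bc)$, and that, for every $i$, the subsheaves of rank $i$ of the quotient have degree at most $-A_i$. Then $\bc\preceq(\bg,\ba)$.
\item If $\bc\preceq(\bg,\ba)$, then $0\le x\le m$, and there are partitions $\bc=\bc^0,\dots,\bc^x=\bg$ such that $\cK(\bc^i)$ embeds as a subbundle of corank one in $\cK(\bc^{i-1})$. Moreover, $|\bc^i|=|\bc|-A_i$ for $i<x$, and $|\bg|=|\bc|-A_x-\alpha$ with $\alpha\ge0$. If $x=0$, then $\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_{\bc}(j)=\sum_l(j-c_l)_+=h^0(\cK(\bc)(j-1))$, and put $S_j=\Theta_{\bc}(j)-\Theta_{\bg}(j)=\sum_{l<j}\Delta_l$ and $\Phi_i=\Phi_i^{\ba}$.

1. The summands of degree at least $-j$ of $\cK(\bg)$ map into those of $\cK(\bc)$. Hence $\Delta_j\ge0$, and the image $G'$ of the latter in the quotient has rank at most $\Delta_j$. These summands contain all the sections of $\cK(\bc)(j-1)$, so $S_j\le h^0(G'(j-1))$. If $i$ summands of $G'$ have degree greater than $-j$, then $h^0(G'(j-1))\le ij-A_i\le\Phi_{\Delta_j}(j)$.

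2. Letting $j$ grow gives $0\le x\le m$. If $S_j>\Phi_i(j)$, then $\Delta_j>i$. Therefore
\begin{equation}\label{incr}
S_j-\Phi_i(j)\ \text{ increases strictly with $j$ once it is positive.}
\end{equation}
If this happened for $i=x$, we would have $\Delta_j>x$ for all large $j$. So $S_j\le\Phi_x(j)$ for all $j$. This gives $\alpha\ge0$, and $\bg=\bc$ if $x=0$.

Let $\Theta^i=\max\{\Theta_{\bg},\Theta_{\bc}-\Phi_i\}$. Then $\Theta^0=\Theta_{\bc}$ and $\Theta^x=\Theta_{\bg}$. For $0<i<x$ the function $\Theta^i$ is convex. Indeed, around $j>a_i$ it is a maximum of two convex functions. At $j\le a_i$ we have $\Phi_i(j)=\Phi_x(j)$, so $\Theta^i$ touches its convex minorant $\Theta_{\bg}$ there. Also, $\Theta^i$ vanishes for $j\le0$ and equals $\Theta_{\bc}-\Phi_i$ for large $j$. Hence $\Theta^i=\Theta_{\bc^i}$ for a partition $\bc^i$ of length $\#\bc-i$ and sum $|\bc|-A_i$.

By (\ref{incr}), the function
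$$\Theta^{i-1}(j)-\Theta^i(j)=\min\{(S_j-\Phi_{i-1}(j))_+,\,(j-a_i)_+\}$$
increases strictly once it is positive. So $\bc^{i-1}[j]-\bc^i[j]$ is zero up to some point and positive afterwards. Order the parts $e_l$ of $\bc^{i-1}$ and $e'_l$ of $\bc^i$ increasingly. Then there is $l_0$ with $e'_l=e_l$ for $l<l_0$ and $e'_l\ge e_{l+1}$ for $l\ge l_0$. Denoting the generators by $f_l$ and $f'_l$, send $f'_l$ to $f_l$ for $l<l_0$, and to $s^{e'_l-e_l}f_l+f_{l+1}$ for $l\ge l_0$. This map is injective on every fibre, including the one at $\infty$.
\end{proof}

\section{Structured completion at one place}\label{seclocal}

In this section $L$ and $M$ are structured matrices at a place $p$. We say that $(L,M)$ is {\em $k$-interlacing} if the numbers (\ref{deltah}) satisfy
\begin{equation}\label{inter}
h_j+h_{j+1}\le\delta_j\le2k-h_j-h_{j+1},\qquad j\ge0.
\end{equation}
By subadditivity, if $(L,L')$ is $i$-interlacing and $(L',M)$ is $i'$-interlacing, then $(L,M)$ is $(i+i')$-interlacing.

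Put $v_j=(\delta_j-h_j-h_{j+1})/2$. Then (\ref{inter}) reads $v_j\ge0$ and $h_j+v_j+h_{j+1}\le k$. For a $k$-interlacing pair and $0\le i\le k$, define $h^i_0=0$ and
\begin{equation}\label{greedy}
\begin{aligned}
v^i_j&=\min\{v_j,\ i-h^i_j\},\qquad h^i_{j+1}=\min\{h_{j+1},\ i-h^i_j-v^i_j\},\\
\delta^i_j&=h^i_j+2v^i_j+h^i_{j+1}.
\end{aligned}
\end{equation}
At a split place, $\delta^i_j=\min\{\delta_j,2i\}$. At a fixed place, draw $v_j$ loops at each vertex $j$ and $h_{j+1}$ edges from $j$ to $j+1$. For $j=0,1,\dots$, give first these loops and then these edges the least color not yet present at $j$. Then $v^i_j$ and $h^i_{j+1}$ count those of color at most $i$.

\begin{lemma}\label{lemchain}
Let $(L,M)$ be $k$-interlacing, and put $T^i_j=\sum_{l<j}\delta^i_l$.
\begin{enumerate}
\item Up to zero summands, there are structured matrices $L=L^0,L^1,\dots,L^k=M$ such that each $(L^{i-1},L^i)$ is $1$-interlacing and $\nu_j(L^i)=\nu_j(L)+\delta^i_j$.
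\item $T^i_j$ is a concave function of $i$.
\item If $(L,L')$ is $i$-interlacing and $(L',M)$ is $(k-i)$-interlacing, then\\ $\sum_{l<j}(\nu_l(L')-\nu_l(L))\le T^i_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. At a split place, the sequence $\min\{\nu_j(M),\nu_j(L)+2i\}$ is nondecreasing in $j$ and defines $L^i$. Let $p$ be fixed. Comparing sizes and Witt classes, we get
\begin{equation}\label{balance}
M_j\oplus\omega_{j-1}\oplus H^{\oplus v_{j-1}}\cong L_j\oplus\omega_{j+1}\oplus H^{\oplus v_j},
\end{equation}
where terms with a negative index are empty. We choose, successively, summands $\eta_j$ of $\omega_j$ of size $h^1_j$, and forms $L^1_j$, such that
\begin{equation}\label{balance1}
L^1_j\oplus G\cong L_j\oplus\eta_{j+1}\oplus H^{\oplus v^1_j},\qquad G=\eta_{j-1}\oplus H^{\oplus v^1_{j-1}}.
\end{equation}
We must choose $\eta_{j+1}$ so that $G$ is a summand of the right-hand side. If $G$ is empty, any choice will do. Otherwise $G$ has size one or equals $H$, and $h^1_j=0$.

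If $v_j>0$, then $v^1_j=1$, and $G$ is a summand of $H$. If $v_j=0$, then $G$ is a summand of $L_j\oplus\omega_{j+1}$ by (\ref{balance}), which suffices when $\omega_{j+1}$ is empty. When it is not, take a nonzero vector $(u,w)$ of $G$, isotropic if $G=H$, and let $\eta_{j+1}$ be a line of the anisotropic space $\omega_{j+1}$ containing $w$. The nonsingular space $L_j\oplus\eta_{j+1}$ contains $(u,w)$, so it has a summand congruent to $G$.

By (\ref{balance1}), the sizes of $L^1_0,\dots,L^1_j$ add up to $\nu_j(L)+\delta^1_j$. This is bounded, so almost all $L^1_j$ are empty, and they are the components of a matrix $L^1$. The pair $(L,L^1)$ has data $v^1_j,h^1_j$. The pair $(L^1,M)$ has data $v_j-v^1_j$, $h_j-h^1_j$, because the complement of $\eta_j$ in $\omega_j$ is anisotropic. Its graph is obtained by deleting color $1$, which occurs at every vertex with a loop or an edge. So $(L^1,M)$ is $(k-1)$-interlacing, and the coloring rule reproduces the remaining colors. Induction on $k$ finishes the proof, since a $0$-interlacing pair has congruent components.

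2. Let $U^i_j=T^i_j+h^i_j$ and $V^i_j=T^i_j-h^i_j$. Both vanish for $j=0$, and (\ref{greedy}) becomes
$$U^i_{j+1}=\min\{V^i_j+2i,\ U^i_j+2v_j+2h_{j+1}\},\quad V^i_{j+1}=\min\{V^i_j+2i,\ U^i_j+2v_j\}.$$
By induction on $j$ both are concave in $i$, and so is their mean $T^i_j$.

3. Let $\delta',h'$ and $\delta'',h''$ be the data of $(L,L')$ and $(L',M)$. Put $U_j=\sum_{l<j}\delta'_l+h'_j$ and $V_j=U_j-2h'_j$. The upper bound for $\delta'_j$ gives $V_{j+1}\le U_{j+1}\le V_j+2i$. From $\delta'_j\le\delta_j-h''_j-h''_{j+1}$ and $h''_l\ge|h_l-h'_l|$ we obtain $V_{j+1}\le U_j+2v_j$ and $U_{j+1}\le U_j+2v_j+2h_{j+1}$. By induction, $U_j\le U^i_j$ and $V_j\le V^i_j$. Now take the mean.
\end{proof}

\begin{proposition}\label{proplocal}
Let $L$ and $M$ have sizes $n$ and $n+k$. Then $M$ is congruent to a $k$-completion of $L$ if and only if $(L,M)$ is $k$-interlacing.
\end{proposition}

\begin{proof}
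At a split place this is the S\'a--Thompson theorem \cite{Sa79,Th79} over the principal ideal domain $\cO_p$: such a completion exists if and only if $\nu_j(L)\le\nu_j(M)\le\nu_j(L)+2k$ for all $j$. Let $p$ be fixed. We regard matrices as lattices with forms. The assertion is that $L$ embeds isometrically in $M$ as a {\em primitive} sublattice, that is, with free quotient.

Assume that it does. Projecting $L^{\le j}$ to $M^{\le j}$ gives $X$ with $X^*M^{\le j}X\equiv L^{\le j}\pmod{\pi^{j+1}}$. By Lemma \ref{jordan}.3, $L^{\le j}$ is congruent over $K_p$ to a summand of $M^{\le j}$. So $h_j+h_{j+1}\le\delta_j$ by (\ref{springer}). The other inequality is the same statement for the pair $(M,L\oplus H^{\oplus k})$ of (\ref{dual}).

For the converse, let first $k=1$. We use induction on $\rank L+\rank M$ and then on $\sum(e_{\max}-e)$, where $e$ runs over the exponents of $L$ and $M$. If $M=0$, then $L=0$. Otherwise, dividing by a power of $\pi$, we may assume that $M_0$ is not empty. A common summand of positive rank can be removed, so we assume that there is none. As $\delta_0\ge h_1$, the form $L_0$ is a summand of $M_0$, and hence it is empty. As $\delta_0+h_1\le2$, either $M_0=H$ or $M_0$ has size one.

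If $M=H\oplus M'$, then $(M',L)$ is $1$-interlacing. By induction $L$ is congruent to a $1$-completion of $M'$, and (\ref{dual}) gives the result.

Let $M=(\eta)\oplus M'$, with $\eta$ a unit and $M'\equiv0\pmod\pi$. Then $h_1=1$, which forces $\delta_1=1$ and $h_2=0$. Thus $L_1\cong M_1$, so both are empty, and $\pi^2$ divides $L$ and $M'$. If $L$ and $M'$ are zero there is nothing to prove. Otherwise put $\tilde M=(\pi_2\eta)\oplus M'$. For $(L,\tilde M)$ the numbers $\delta_0,\delta_1,h_1$ become zero and the others do not change. By induction, $L$ is a primitive sublattice of $\tilde M$.

The space $\tilde M/\pi\tilde M$, with the form $\langle\ ,\ \rangle/\pi_2$, has a vector $w_0$ of value $\eta$ modulo $\pi$. As the residue field is infinite, it also has an anisotropic vector $u$ that is neither orthogonal to $w_0$ nor in the hyperplane $L/\pi L$. Either $w_0$ or its reflection along $u$ lies outside this hyperplane. Lift that vector to $w\in\tilde M$. Then $\tilde M=L\oplus\cO_pw$ as a module. Also $w$ spans an orthogonal summand, and $w^\perp\cong M'$ by Lemma \ref{jordan} and cancellation. The lattice $L\oplus\cO_p\pi^{-1}w$ is therefore congruent to $M$.

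For general $k$, Lemma \ref{lemchain}.1 and the case $k=1$ embed $L\oplus0_m$ primitively in $M\oplus0_m$ when $m$ is large. The zeros can be removed one at a time. Indeed, let $\tilde L\subset\tilde M$ be primitive, and let $u\in\rad\tilde L$ and $w\in\rad\tilde M$ be primitive vectors. Choose a complement of $\cO_pu$ in $\tilde L$ whose reduction modulo $\pi$ does not contain that of $w$. This complement is congruent to $\tilde L/\cO_pu$, and it embeds isometrically and primitively in $\tilde M/\cO_pw$.
\end{proof}

\section{Completion of structured polynomial matrices of given degree}\label{secglobal}

Two lemmas allow us to glue local completions. The first one adds a single row and column.

\begin{lemma}\label{lemstep}
Let $P$ be a structured $n\times n$ polynomial matrix of degree at most $d$, with rank $r$ and minimal indices $\bc$. Let $r'\in\{r,r+2\}$, and let $\bc'$ be a partition of length $n+1-r'$. At each place let $M_p$ be a $1$-completion of $P_p$ of rank $r'$, almost all of them without positive exponents. Assume that
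\begin{enumerate}
\item the sum of their exponents, weighted by $\deg p$, is $r'd-2|\bc'|$;
\item $\cK(\bc')$ embeds as a subbundle in $\cK(\bc)$ if $r'=r+2$, and $\cK(\bc)$ in $\cK(\bc')$ if $r'=r$.
\end{enumerate}
Then $P$ has a polynomial $1$-completion of degree at most $d$, with minimal indices $\bc'$ and local matrices congruent to the $M_p$. It has the same Witt class over $\FF(s)$ as $P$.
\end{lemma}

\begin{proof}
We extend the form $P$ to $V=\FF(s)^n\oplus\FF(s)e$, and realize each $M_p$ as a lattice in $V\otimes K_p$ that meets $K_p^n$ in the standard lattice.

Let $r'=r$. Put $e$ in the radical, and identify $\rad V$ with the space of $\cK(\bc')$, extending the inclusion of $\ker P=\cK(\bc)$. Take a vector of $\rad M_p$ generating $\rad M_p/\rad P_p$, and send it to a vector of $\cK(\bc')_p$ generating $\cK(\bc')_p/\cK(\bc)_p$. Together with the identity of $K_p^n$, this defines an isometry of $M_p\otimes K_p$ onto $V\otimes K_p$ that takes $\rad M_p$ onto $\cK(\bc')_p$.

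Let $r'=r+2$, and regard $\cK(\bc')$ as a subbundle of $\ker P$. Extend the form so that $\rad V$ is the space of $\cK(\bc')$. Now $\rad M_p$ is a primitive sublattice of corank one in $\rad P_p$. Every automorphism of $\rad P_p$ extends to an isometry of $P_p$, so we may assume that $\rad M_p=\cK(\bc')_p$. Write the lattice $P_p$ as the orthogonal sum of a nonsingular lattice $L$, of $\rad M_p$, and of the span of a vector $u\in\rad P_p$. Both $M_p\otimes K_p$ and $V\otimes K_p$ contain an isotropic vector $e'$ orthogonal to $L$ with $\langle u,e'\rangle=1$. Matching these two vectors gives the isometry.

In both cases, at almost all places we may use the standard lattice of $V$ instead. Modulo the radical it is unimodular, as is $M_p$, and they span congruent spaces, so they are congruent by Lemma \ref{jordan}. We obtain a bundle $E$ with subbundle $\cO^n$ and radical $\cK(\bc')$. By (\ref{degree}), $\deg E=0$. Hence $E/\cO^n\simeq\cO$, and Remark \ref{remglue} applies.
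\end{proof}

\begin{lemma}\label{lemtrivial}
Let $N$ be a bundle of degree zero in a space of dimension $z$ with a nonsingular structured form $S$. In the symmetric case, assume that $z\le1$, or that $\FF=\RR$, or that $N$ is unimodular with isotropic reduction at some finite place of degree one. Then there are isometries $g_p$ of $S$ over $K_p$, almost all equal to the identity, such that the lattices $g_pN_p$ form a trivial bundle.
\end{lemma}

\begin{proof}
By (\ref{degree}), such isometries do not change the degree. Suppose that $N$ is not trivial, so that $z\ge2$. Let $N^{>0}$ and $N^{\ge0}$ be the sums of the summands of positive and of nonnegative degree. The first is nonzero and the second is proper.

Assume first that $N$ is unimodular at a finite place $p$ of degree one, and that either $p$ is split, or the involution is the identity and the reduction of $N_p$ is isotropic. Outside the symmetric case such a place always exists. Choose $u\in N_{\bar p}$, isotropic if $\bar p=p$, whose reduction is not orthogonal to the fibre of $N^{>0}$ at $p$ and does not lie in the fibre of $N^{\ge0}$ at $\bar p$.

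This means avoiding two proper subspaces, which needs an argument only in the symmetric case. There, isotropic vectors of the reduction lift by Hensel's lemma. If $z\ge3$, they are Zariski dense in an irreducible quadric that lies in no hyperplane. If $z=2$, the two subspaces are a line $\ell$ and $\ell^\perp$, and an isotropic line other than $\ell$ is also different from $\ell^\perp$.

Let $N^1$ be obtained from $N$ by replacing $N_p$ with $\{w:\langle u,w\rangle\equiv0\pmod\pi\}$. Let $N'$ be obtained from $N^1$ by adjoining $u/\bar\pi$ at $\bar p$. Then $N'$ is locally congruent to $N$: at a split place it is again unimodular, and at a fixed place a hyperbolic pair $u,u'$ has been replaced by $u/\pi,\pi u'$. The first condition on $u$ gives $h^0(N^1(-1))<h^0(N(-1))$. A section of $N'(-1)$ not in $N^1(-1)$, multiplied by $\bar\pi$, would be a section of $N$ whose value at $\bar p$ is a nonzero multiple of $u$. The second condition excludes this. So $h^0(N'(-1))<h^0(N(-1))$. Repeating the step at the same place, we reach a bundle of degree zero with no summand of positive degree. Such a bundle is trivial.

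There remains the symmetric case with $\FF=\RR$ and $S$ anisotropic. We use induction on $z$. Take a line subbundle $\Lambda\simeq\cO(a)$ with $a\ge0$, a vector $w$ spanning its space, and $f=\langle w,w\rangle\ne0$. Choose a place $p$ of degree two at which $N$ and $\Lambda$ are unimodular and $f$ is a unit. The form $S\oplus(-p^af)$ is indefinite at almost all real points. By Witt's theorem there is $w'$ with $\langle w',w'\rangle=p^af$.

At every place $q\ne p$ the polynomial $p$ is a square, so an isometry $g_q$ takes the line of $w$ to the line of $w'$. Then $g_qN_q$ meets the line of $w'$ in a lattice congruent to $\Lambda_q$. For almost all $q$ this already holds for $N_q$, and we take $g_q=1$. At $p$ the residue field is $\mathbb C$, so $N_p$ has a summand $H$, and hence a primitive vector of value $p^af$. Let $g_p$ take it to $w'$. In the new bundle, the line of $w'$ has the same exponents as $\Lambda$, except for an increase by $a$ at $p$. By (\ref{degree}) its degree is zero. The quotient is a bundle of degree zero in $w'^\perp$, and by induction isometries of $w'^\perp$ make it trivial. The whole bundle is then trivial.
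\end{proof}

\subsection{Prescription of the eigenstructure and the sign data}\label{submain}

Let $P$ and $Q$ be as in Problem \ref{problem}, with ranks $r$, $r'$ and minimal indices $\bc$, $\bc'$. Let $\delta_j(p)$ and $h_j(p)$ be the numbers (\ref{deltah}) of $(P_p,Q_p)$, and let
$$\zeta=\an(Q\oplus-P)\ \text{ over }\FF(s).$$
We call $(P,Q)$ {\em exceptional} if we are in the symmetric case, $\FF\ne\RR$, $\zeta\ge2$, and $\an(Q(\lambda)\oplus-P(\lambda))=\zeta$ for every $\lambda\in\FF$ that is an eigenvalue of neither matrix. Over an algebraically closed field no pair is exceptional.

\begin{theorem}\label{main}
Let $(P,Q)$ be not exceptional. There is a polynomial $k$-completion $\tilde Q$ of $P$ of degree at most $d$ with $\tilde Q\approx Q$ if and only if
\begin{gather}
\zeta\le r'-r\le2k-\zeta,\tag{I}\\
h_j(p)+h_{j+1}(p)\le\delta_j(p)\le2k-h_j(p)-h_{j+1}(p)\quad\text{for all $p$ and all }j\ge0,\tag{II}\\
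\bc\preceq(\bg,\ba)\ \text{ and }\ \bc'\preceq(\bg,\bb)\quad\text{for some partition }\bg.\tag{III}
\end{gather}
Here $x_0=(r'-r-\zeta)/2$, $y_0=k-(r'-r+\zeta)/2$, and $\ba=(a_1,\dots,a_{x_0})$, $\bb=(b_1,\dots,b_{y_0})$ are defined, using (\ref{greedy}), by
\begin{align}
A_i=a_1+\dots+a_i&=\frac12\sum_p\deg p\sum_{j\ge0}\big(2i-\delta^i_j(p)\big)-id,\label{defa}\\
B_i=b_1+\dots+b_i&=\frac12\sum_p\deg p\sum_{j\ge0}\big(\delta_j(p)-\delta^{k-i}_j(p)\big).\label{defb}
\end{align}
The conditions are necessary for exceptional pairs too.
\end{theorem}

\begin{remark}\label{remfinite}
Assume (I). If $j$ is at least every exponent of $P_p$ and $Q_p$, then $\delta_j=r'-r$ and $h_j+h_{j+1}\le\zeta$. So (II) has to be checked only at the eigenvalues, and for finitely many $j$.

For such $j$ we have $v_j\ge x_0$ and $h_j+v_j+h_{j+1}\le k-y_0$. By (\ref{greedy}), $h^i_{j+1}=0$ for $i\le x_0$, and $h^i_{j+1}=h_{j+1}$ for $i\ge k-y_0$. It follows that the terms of (\ref{defa}) and (\ref{defb}) vanish when $j$ exceeds the largest exponent, and for all $j$ when $p$ is an eigenvalue of neither matrix. The inner sums are even at fixed places, and equal at conjugate places. Thus $\ba$ and $\bb$ are sequences of integers. They are nondecreasing by Lemma \ref{lemchain}.2.
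\end{remark}

\noindent{\bf Proof of Theorem \ref{main}}.
For the necessity we may assume that $Q$ itself is a completion of $P$. The nonsingular part of $P$ is a summand of $Q$ over $\FF(s)$, so $\zeta\le r'-r$. The same argument for (\ref{dual}) gives the other inequality in (I). Condition (II) follows from Proposition \ref{proplocal}.

Let $\cK(\bg)=\ker Q\cap\cO^n$. This is a subbundle of both $\ker P$ and $\ker Q$. Denote its coranks by $x$ and $y$, so that $y-x=k-(r'-r)=y_0-x_0$.

The last $k$ rows of $Q$ map $\ker P/\cK(\bg)$ injectively to $\cO(d)^k$. Given a subsheaf $G$ of rank $i$, choose $i$ of these rows that are injective on $G$. Let $P'$ be the $i$-completion of $P$ formed with them and the corresponding columns. Then $\rank P'=r+2i$, and $\ker P'$ is the subbundle of $\ker P$ annihilated by those rows. By (I) for $(P,P')$, these two matrices have the same Witt class. Then (I) for $(P',Q)$ gives $i\le x_0$. In particular $x\le x_0$, and so $y\le y_0$. Since $G$ is a subsheaf of full rank of $\ker P/\ker P'$, (\ref{IST}) gives
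$$\deg G\le\deg\ker P-\deg\ker P'=id-\tfrac12\big(D(P')-D(P)\big).$$
The sum of the exponents of a matrix $L$ is $\sum_j(\rank L-\nu_j(L))$. Hence
$$D(P')-D(P)=\sum_p\deg p\sum_j\big(2i-\nu_j(P'_p)+\nu_j(P_p)\big)\ge2(A_i+id),$$
by Proposition \ref{proplocal} and Lemma \ref{lemchain}.3. So $\deg G\le-A_i$, and $\bc\preceq(\bg,\ba)$ by Lemma \ref{lemmaj}.1.

Likewise, the last $k$ coordinates map $\ker Q/\cK(\bg)$ injectively to $\cO^k$. Given a subsheaf $G$ of rank $i$, choose $i$ of these coordinates that are injective on $G$. Let $P''$ be obtained from $Q$ by deleting the corresponding rows and columns. Then $\rank P''=r'$ and $\ker P''=\ker Q\cap\cO^{n+k-i}$. As before,
$$\deg G\le\deg\ker Q-\deg\ker P''=-\tfrac12\sum_p\deg p\sum_j\big(\nu_j(Q_p)-\nu_j(P''_p)\big)\le-B_i.$$
Thus $\bc'\preceq(\bg,\bb)$.

Conversely, assume (I)--(III). Put $x=\#\bc-\#\bg$ and $y=\#\bc'-\#\bg$. By Lemma \ref{lemmaj}.2, $x\le x_0$ and $y\le y_0$. Hence
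$$z=k-x-y=r'-r-2x\ge\zeta.$$
We shall add $x$ rows that raise the rank by two each, then $z$ rows that leave the minimal indices unchanged, and finally $y$ rows that leave the rank unchanged.

\smallskip
{\em Step 1: the intermediate invariants.}
Lemma \ref{lemmaj}.2, applied to $\bc$ and to $\bc'$, gives partitions
$$\bc=\bc^0,\dots,\bc^x=\bg,\qquad\bg=\bc^{k-y},\dots,\bc^k=\bc',$$
and integers $\alpha,\beta\ge0$ with $|\bg|=|\bc|-A_x-\alpha=|\bc'|-B_y-\beta$. Lemma \ref{lemchain}.1 gives matrices $L^i_p$ at every place. We use only the indices $i\le x$ and $i\ge k-y$.

By Remark \ref{remfinite}, $L^i_p$ has rank $r_i=r+2i$ for $i\le x$, and $r_i=r'$ for $i\ge k-y$. It has positive exponents only at eigenvalues of $P$ or $Q$. We adjust its zero summand so that its size is $r_i+\#\bc^i=n+i$. Let $D_i$ be the weighted sum of the exponents of all the $L^i_p$. Then $D_i=D(P)+2(A_i+id)$ for $i\le x$, and $D_{k-i}=D(Q)+2B_i$ for $i\le y$. By (\ref{IST}),
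\begin{equation}\label{ISTi}
D_i+2|\bc^i|=r_id,
\end{equation}
except that the left-hand side is short by $2\alpha$ for $i=x$, and by $2\beta$ for $i=k-y$. If $z=0$ these two indices coincide, and so $\alpha=\beta$.

In the symmetric case with $z\ge2$ and $\FF\ne\RR$, we reserve a point $\lambda\in\FF$, not an eigenvalue of $P$ or $Q$, with $\an(Q(\lambda)\oplus-P(\lambda))<z$. It exists because this number is always at most $\zeta$, $z\ge\zeta$, and the pair is not exceptional.

\smallskip
{\em Step 2: correcting the degrees.}
Choose a finite place $q$ of degree one that is not an eigenvalue and is different from the reserved point. Take it split if the involution of $\FF(s)$ is not the identity. At $q$ the nonsingular parts of the $L^i$ are unimodular. That of $L^{k-y}$ is that of $L^x$ plus a unimodular summand $S_0$ of size $z$. If $\alpha>0$, then $x>0$ and $L^x$ has a summand $H$.

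We choose a unimodular matrix $C$ of size $\theta$ and an integer $\mu$ as follows.
\begin{itemize}
\item If $q$ is split, $C=(1)$ and $\mu=1$.
\item In the skew-symmetric case, $C=H$ and $\mu=1$.
\item In the symmetric case, $C=(\eta)$ and $\mu=2$. Here $\eta$ is a unit represented by $-S_0$ if $\alpha>\beta$, a unit represented by $S_0$ if $\alpha<\beta$, and $\eta=1$ if $\alpha=\beta$.
\end{itemize}
Then $C$ is a summand of $L^x_q$ if $\alpha>0$, and of $L^{k-y}_q$ if $\beta>0$. Replace it by $\pi^{\mu\alpha}C$ in the first matrix and by $\pi^{\mu\beta}C$ in the second. Counting $\bar q$ in the split case, this adds $2\alpha$ to $D_x$ and $2\beta$ to $D_{k-y}$. Now (\ref{ISTi}) holds for all our indices.

The interlacing is preserved. For $(L^{x-1},L^x)$ the data change only for $j<\mu\alpha$, where $\delta_j=2-\theta$. For $(L^{k-y},L^{k-y+1})$ they change only for $j<\mu\beta$, where $\delta_j=\theta$. In these ranges $h_j+h_{j+1}$ is $1$ in the symmetric case and $0$ otherwise, so both pairs are $1$-interlacing. For $(L^x,L^{k-y})$ the data change only for $j$ between $\mu\alpha$ and $\mu\beta$. There $\delta_j=z\pm\theta$, and $h_j+h_{j+1}\le z-\theta$ by the choice of $C$. So this pair is still $z$-interlacing.

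\smallskip
{\em Step 3: the construction.}
Apply Proposition \ref{proplocal} and Lemma \ref{lemstep} $x$ times. We obtain a polynomial $x$-completion $P'$ of $P$ with local matrices $L^x_p$, minimal indices $\bg$, and the Witt class of $P$. As $\zeta\le z$, there is a nonsingular $z\times z$ structured matrix $S$ over $\FF(s)$ such that $P'\oplus S$ is congruent to $Q$, up to zero summands.

The pair $(L^{k-y}_p,Q_p)$ is $y$-interlacing and its members have equal rank. By (\ref{springer}) they are congruent over $K_p$, up to zero summands. Apply Proposition \ref{proplocal} to the nonsingular parts of $L^x_p$ and $L^{k-y}_p$, and then restore the zero summand. This makes $L^{k-y}_p$ a $z$-completion of $P'_p$ with the same radical. By cancellation, its Schur complement is congruent to $S_p$ over $K_p$. So it is realized by a lattice in the space of $P'\oplus S$ that meets the first summand in the standard lattice. At almost all places the standard lattice of $P'\oplus S$ will do.

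These lattices form a bundle $E$ with subbundle $\cO^{n+x}$ and radical $\cK(\bg)$. By (\ref{degree}) and (\ref{ISTi}), $N=E/\cO^{n+x}$ is a bundle of degree zero in the space of $S$. At the reserved point, if there is one, $N$ is unimodular, and its reduction has size $z$ and Witt class $[Q(\lambda)]-[P(\lambda)]$, so it is isotropic. Take $g_p$ from Lemma \ref{lemtrivial}, and replace $E_p$ by $(1\oplus g_p)E_p$. The local classes, the subbundle $\cO^{n+x}$ and the radical are unchanged, and the quotient becomes trivial.

By Remark \ref{remglue}, $P'$ has a polynomial $z$-completion of degree at most $d$ with local matrices $L^{k-y}_p$, minimal indices $\bg$, and the Witt class of $Q$. Finally, $y$ more applications of Proposition \ref{proplocal} and Lemma \ref{lemstep} give a completion $\tilde Q$ with local matrices $L^k_p=Q_p$, minimal indices $\bc'$, and the rank and Witt class of $Q$. Thus $\tilde Q\approx Q$.
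\hfill$\Box$

\medskip
No search is needed to test (III).

\begin{proposition}\label{proptest}
Assume {\rm(I)} and {\rm(II)}, and let $J\ge0$ be an upper bound for the entries of $\bc,\bc',\ba,\bb$. For $j=0,\dots,J$, let $\gamma_j$ be the largest integer such that $0\le\gamma_j\le\min\{\bc[j],\bc'[j]\}$,
$$\sum_{l<j}(\bc[l]-\gamma_l)\le\Phi^{\ba}_{\bc[j]-\gamma_j}(j)\quad\text{and}\quad
\sum_{l<j}(\bc'[l]-\gamma_l)\le\Phi^{\bb}_{\bc'[j]-\gamma_j}(j).$$
Then {\rm(III)} holds if and only if $\gamma_0,\dots,\gamma_J$ all exist.
\end{proposition}

\begin{proof}
If $\bg$ satisfies (III), induction shows that $\gamma_j$ exists and $\gamma_j\ge\bg[j]$.

Conversely, suppose that all the $\gamma_j$ exist. Put $\Delta_j=\bc[j]-\gamma_j$ and $S_j=\sum_{l<j}\Delta_l$. If $\gamma_{j+1}<\gamma_j$, then the value $\gamma_j$ violates one of the inequalities at step $j+1$, say the first. With $\Delta=\bc[j+1]-\gamma_j\ge\Delta_j$ we have
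$$\Phi^{\ba}_\Delta(j+1)<S_{j+1}\le\Phi^{\ba}_{\Delta_{j+1}}(j+1).$$
So $\Delta<x_0$ and $a_{\Delta+1}\le j$. But then $\Phi^{\ba}_{\Delta_j}(j+1)=\Phi^{\ba}_{\Delta_j}(j)+\Delta_j\ge S_{j+1}$, a contradiction. Hence $\gamma_j=\bg[j]$, $0\le j\le J$, for a partition $\bg$ with parts at most $J$.

Let $x=\#\bc-\#\bg$ and $y=\#\bc'-\#\bg$. If $x>x_0$, then also $y>y_0$, and $\gamma_J+1$ would be admissible at step $J$. So $x\le x_0$ and $y\le y_0$. From $j=J$ on, both sides of the first inequality grow by $x$ at each step, and both sides of the second by $y$. This gives (III).
\end{proof}

\subsection{Real and algebraically closed fields}\label{subreal}

Over these fields the Witt classes of the components are elementary. They are given by the signature for real symmetric and complex Hermitian forms, by the parity of the size for symmetric forms over an algebraically closed field, and they are zero for skew-symmetric forms.

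\begin{corollary}\label{correal}
Let $\FF$ be $\RR$, or $\mathbb C$ with conjugation, or an algebraically closed field with the identity. Then $\zeta$ is the maximum, over all places $p$, of the value of $h_j(p)+h_{j+1}(p)$ for large $j$. For every structure and all $P$ and $Q$, Problem \ref{problem} has a solution if and only if {\rm(II)} and {\rm(III)} hold. If $P$ and $Q$ are regular, {\rm(II)} alone is necessary and sufficient.
\end{corollary}

\begin{proof}
We show that an anisotropic form $A$ over $\FF(s)$ stays anisotropic at some fixed place. This is clear for size at most one, which covers the skew-symmetric case. If $A$ is symmetric of size two, $-\det A$ is not a square. It has odd order at some place or is a nonsquare constant times a square, so it is not a square in some completion. If $A$ is symmetric of size at least three, Tsen's and Witt's theorems show that $\FF=\RR$ and that $A$ is definite at some real point.

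If the involution is not the identity, we may scale $A$ so that $\varepsilon=1$. Then $\langle u,u\rangle$ is an anisotropic quadratic form of dimension at least four over the fixed field, which is a rational function field over $\RR$ or over an algebraically closed field. The same theorems give a real point at which it is definite. This point lies under a fixed place at which $A$ is anisotropic.

The formula for $\zeta$ now follows from (\ref{springer}), and so (II) implies (I). No pair is exceptional. For regular matrices, (III) holds with $\bg$ empty.
\end{proof}

The same argument shows that, over these fields, congruence over $\FF(s)$ may be omitted from Definition \ref{defapprox}.

\begin{remark}
For real symmetric or Hermitian matrices and a real place, $h_j$ is the absolute value of $\sum(\operatorname{sig}M_i-\operatorname{sig}L_i)$ over $i=j-1,j-3,\dots$. For $P=sI-A$ and $Q=sI-B$, condition (II) at the real points that are not eigenvalues is Cauchy's interlacing.

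For complex symmetric matrices, $h_j$ is the parity of $\delta_0+\dots+\delta_{j-1}$. So (II) consists of the S\'a--Thompson inequalities $0\le\delta_j\le2k$ and one parity rule: {\em if $\delta_j\in\{0,2k\}$, then $\delta_0+\dots+\delta_{j-1}$ is even}. For instance, $P=(s)$ and $Q=\left[\begin{smallmatrix}0&s\\s&1\end{smallmatrix}\right]$ satisfy the inequalities, but at $s=0$ we have $\delta_0=1$ and $\delta_1=0$, so there is no symmetric completion.
\end{remark}

\subsection{Pencils and the equation $X^*AX=B$}\label{subpencils}

\begin{lemma}\label{lempencil}
Let $d=1$. Then $P\approx P'$ if and only if $P$ and $P'$ are congruent by a constant matrix.
\end{lemma}

\begin{proof}
One implication is clear. A structured pencil is congruent to the direct sum of a regular pencil and a singular part that depends only on the minimal indices \cite{Se88}. By local cancellation we may therefore assume that $P\approx P'$ are regular, of size $n$.

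Local congruence gives invertible $Z_p$ with $Z_p^*P_p'^{-1}Z_p=P_p^{-1}$. The map $\FF^n\to\bigoplus_p\cO_p^n/P'_p\cO_p^n$ is injective: for $u$ in its kernel, $P'^{-1}u$ is polynomial and vanishes at $\infty$. By (\ref{IST}) it is bijective. So there is a constant $Y$ whose columns agree with those of $Z_p$ modulo $P'_p\cO_p^n$, for every $p$. Then $Y^*P_p'^{-1}Y-P_p^{-1}$ is integral at every place. Thus $Y^*P'^{-1}Y-P^{-1}$ is polynomial and vanishes at $\infty$, so it is zero, and $P'=YPY^*$.
\end{proof}

For pencils, then, Theorem \ref{main} describes when one pair of forms is the restriction of another to a subspace. A single form $A$ is encoded by the pencil $\mathcal P_A=(A+A^*)+s(A-A^*)$, which is structured with $\kappa=-1$ and $\varepsilon=1$.

\begin{corollary}\label{corXAX}
Let $A\in\FF^{m\times m}$ and $B\in\FF^{n\times n}$ be arbitrary. The equation $X^*AX=B$ has a solution $X\in\FF^{m\times n}$ if and only if $P=\mathcal P_B$ and $Q=\mathcal P_A\oplus0_n$ satisfy {\rm(I)--(III)} with $d=1$ and $k=m$. For $m\ge n$, it has a solution of rank $n$ if and only if $\mathcal P_B$ and $\mathcal P_A$ satisfy them with $k=m-n$.
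\end{corollary}

\begin{proof}
Since $\kappa=-1$, no pair is exceptional. The second assertion follows from Theorem \ref{main} and Lemma \ref{lempencil}. For the first, $X$ solves the equation for $A$ if and only if $\left[\begin{smallmatrix}X\\I_n\end{smallmatrix}\right]$ solves it for $A\oplus0_n$, and the top block of any solution for $A\oplus0_n$ is a solution for $A$.
\end{proof}

\begin{remark}\label{remfermat}
Theorem \ref{main} can fail for exceptional pairs. Let $\FF=\mathbb Q$, $d=1$ and $P=(1)$, and let $Q$ be the regular symmetric pencil of the quadratic form
$$t_1t_2-t_0t_1+s(t_1^2-t_0t_2).$$
The vector $(0,0,1)$ is isotropic, and pairing with it is a primitive linear form at every place. So $Q$ has a summand $H$ over $\mathbb Q(s)$ and over every $\cO_p$, and (I) and (II) hold with $k=2$. Condition (III) holds because both pencils are regular.

By Lemma \ref{lempencil}, a completion would give rationals with $t_1^2=t_0t_2$ and $t_1(t_2-t_0)=1$. Then $\xi=t_1/t_0$ would satisfy $\xi^3-\xi=t_0^{-2}$. This is impossible by Fermat's theorem that $\xi^3-\xi$ is never a nonzero rational square. Replacing $-t_0t_1$ by $at_0t_1+bt_0^2$, we see that the symmetric problem over $\mathbb Q$ contains the question of whether $\xi^3+a\xi+b$ takes a nonzero square value.
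\end{remark}

\section{Conclusions and future work}\label{secconcl}

The structured completion problem is governed by the forms over $\FF(s)$, by interlacing at the eigenvalues, and by a majorization of the minimal indices (Subsection \ref{submain}). Over the reals and over algebraically closed fields this is a complete and explicit solution, for every degree and all the classical structures (Subsection \ref{subreal}). Over an arbitrary infinite field of characteristic different from $2$, it reduces the representation of one bilinear or sesquilinear form by another to computing Witt indices over $\FF(s)$ and its residue fields (Subsection \ref{subpencils}).

We have not treated finite fields or characteristic $2$. We have also left open the exceptional symmetric pairs, for which Remark \ref{remfermat} shows that a criterion must take rational points on curves into account.

\end{document}
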